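\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A short proof of Case's nonexistence theorem]{A short proof of Case's theorem on the nonexistence of quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case proved that if a complete manifold satisfies $\Ric_f^m\ge0$ with $0<m\le\infty$, and $\Delta_ff=c_1e^{c_2f}$ with $c_1,c_2\ge0$, then $f$ is constant. We prove this in under a page, for all $m$ at once, by minimizing $|\nabla f|^{-1}+\frac\eps2d(p,\cdot)^2$. We use only the Hopf--Rinow theorem, the variation formulas for energy, and the classical Bochner formula. The same argument gives a local gradient estimate independent of $m$. A small variant extends the theorem to the optimal negative range $m<1-n$.
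\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold without boundary, and let $f\in C^\infty(M)$. Put
\[
\Delta_f=\Delta-\lp\nabla f,\nabla\,\cdot\,\rp,\qquad
\Ric_f=\Ric+\nabla^2f,\qquad
\Ric_f^m=\Ric_f-\tfrac1m\,df\otimes df,
\]
with $1/\infty=0$. We give a new proof of the main theorem of \cite{Case}.

\begin{thm}[{Case \cite[Theorem 1.2]{Case}}]\label{main}
Let $(M,g)$ be complete and $0<m\le\infty$. If $\Ric_f^m\ge0$ and $\Delta_ff=c_1e^{c_2f}$ for constants $c_1,c_2\ge0$, then $f$ is constant.
\end{thm}

Case also allows $m=0$. By the usual convention this means that $f$ is constant, so there is nothing to prove. The theorem generalizes a result of Anderson \cite{And} on static vacuum metrics.

\subsection*{Known proofs}
The proofs I know start from the inequality $\Delta_fw\ge\frac2nw^2$ for $w=|\nabla f|^2$, which Case obtains from Bochner's formula. The difficulty is to deduce that $w=0$ when $M$ is noncompact, especially for $m=\infty$.

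\begin{enumerate}
\item[(a)] For finite $m$, Case uses weighted Laplacian comparison, a cutoff function, and support functions at the cut locus to prove
\begin{equation}\label{caseest}
|\nabla f|^2(p)\le 2n(m+n+6)/R^2
\end{equation}
at the centre of a relatively compact ball of radius $R$. For $m=\infty$ he changes the metric conformally to reach a finite parameter. He then uses the growth rate in $m$ of \eqref{caseest} to prove that the new metric is complete. The finite-$m$ estimate was extended by Mastrolia--Rimoldi \cite{MR} and Reiris \cite{Rei}. See Chu \cite{Chu} for a related nonexistence result.

\item[(b)] One can instead apply the a priori estimate of Pigola--Rimoldi--Setti \cite[Theorem 12]{PRS} for semilinear inequalities under a volume growth condition. That condition follows from the weighted volume comparison of Wei--Wylie \cite{WW}. This is quick to cite, but the work then lies in those two theorems.

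\item[(c)] One can also follow the cutoff argument that Brighton \cite{Bri} uses for bounded $f$-harmonic functions. It needs the Wei--Wylie comparison $\Delta_fr\le C$ for the distance $r$ outside a unit ball, a cutoff that is constant on that ball, and barriers at the cut locus.
\end{enumerate}

Routes (b) and (c) are direct applications of published arguments, so I count them as known. Route (c) is the most elementary earlier one I am aware of.

\subsection*{What is new}
We minimize $|\nabla f|^{-1}+\frac\eps2d(p,\cdot)^2$ and exploit the fact that the quantity being estimated is also the drift of $\Delta_f$. If $q$ is a minimum point, then \emph{along a shortest geodesic from $p$ to $q$, the function $|\nabla f|$ is largest at $q$}. This is exactly the bound on the drift that the second variation of that geodesic requires.

As a result, one integration by parts along one geodesic replaces the comparison theorems above. There is no cutoff function, no discussion of the cut locus, no conformal change, no volume estimate, and no distinction between finite and infinite $m$. The complete proof is Section~\ref{proof}.

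The argument also yields two statements that I have not found in the literature. Theorem~\ref{local} is a version of \eqref{caseest} with a constant depending only on $n$, valid also for $m=\infty$. Theorem~\ref{negative} determines the negative $m$ for which Theorem~\ref{main} holds. Neither is needed for Theorem~\ref{main}.

The individual devices are classical. Penalizing by distance and passing to a negative power go back to the maximum principles of Omori, Yau and Cheng--Yau \cite{Omo,Yau,CY}. The integration by parts in Step~2 is a variational form of the one in \cite[Theorem 1.1(a)]{WW}, where a bound on the drift is a hypothesis. Inequality \eqref{boch} is Case's.

\section{The proof}\label{proof}

Besides the Hopf--Rinow theorem we use two textbook facts; see \cite{Pet}. The first is Bochner's formula,
\[
\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2+\lp\nabla f,\nabla\Delta f\rp+\Ric(\nabla f,\nabla f).
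\]
For the second, let $\gamma\colon[0,1]\to M$ be a geodesic, possibly constant, and let $V$ be a vector field along $\gamma$ with $V(0)=0$. The energy $\mathcal E(s)=\frac12\int_0^1|\gamma_s'|^2dt$ of the path $\gamma_s(t)=\exp_{\gamma(t)}(sV(t))$ satisfies
\[
\mathcal E'(0)=\lp\gamma'(1),V(1)\rp,\qquad
\mathcal E''(0)=\int_0^1\bigl(|V'|^2-\lp \mathrm{Rm}(V,\gamma')\gamma',V\rp\bigr)\,dt .
\]

Since $\Ric_f\ge\Ric_f^m$, the hypotheses of Theorem~\ref{main} imply
\begin{equation}\tag{H}\label{H}
\Ric_f\ge0,\qquad \Delta_ff=\phi(f),\qquad \phi'+\tfrac2n\phi\ge0,
\end{equation}
with $\phi(t)=c_1e^{c_2t}$. We use only \eqref{H} and completeness.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\nabla f(p)\ne0$. The function $v=1/|\nabla f|$ is continuous from $M$ to $(0,\infty]$, and smooth where it is finite.

\smallskip
\emph{Step 1: minimize.} Let $\eps>0$. Closed balls are compact, so $v+\frac\eps2d(p,\cdot)^2$ attains its minimum at some point $q$. Let $\gamma\colon[0,1]\to M$ be a shortest geodesic from $p$ to $q$, of length $\ell$. Comparing $q$ with $p$ gives
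\begin{equation}\label{small}
v(q)\le v(p),\qquad \eps\ell\le\sqrt{2\eps v(p)}.
\end{equation}
Comparing $q$ with $\gamma(t)$, which is no farther from $p$, gives $v(\gamma(t))\ge v(q)$. Hence $h=f\circ\gamma$ satisfies
\begin{equation}\label{drift}
|h'|\le \ell/v(q)\quad\text{on }[0,1].
\end{equation}

\emph{Step 2: vary the geodesic.} Take $V=tE$, where $E$ is a parallel unit field along $\gamma$. We have $\mathcal E(s)\ge\frac12d(p,\gamma_s(1))^2$, with equality at $s=0$. So the function $s\mapsto v(\gamma_s(1))+\eps\mathcal E(s)$, which is smooth near $0$, has a minimum at $0$. Let $E$ run through an orthonormal frame. The first derivatives vanish, and the sum of the second derivatives is nonnegative:
\[
\nabla v(q)=-\eps\gamma'(1),\qquad
-\Delta v(q)\le\eps\Bigl(n-\int_0^1t^2\Ric(\gamma',\gamma')\,dt\Bigr).
\]
By $\Ric_f\ge0$ and \eqref{drift},
\[
-\int_0^1t^2\Ric(\gamma',\gamma')\,dt\le\int_0^1t^2h''\,dt
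=h'(1)-\int_0^12th'\,dt\le h'(1)+\frac{\ell}{v(q)} .
\]
Since $\eps h'(1)=-\lp\nabla f,\nabla v\rp(q)$, we obtain
\begin{equation}\label{atq}
|\nabla v|=\eps\ell,\qquad -v\Delta_fv\le n\eps v+\eps\ell\qquad\text{at }q.
\end{equation}

\emph{Step 3: apply Bochner's formula.} Let $w=|\nabla f|^2$. Then $\Delta f=w+\phi(f)$ and $\lp\nabla f,\nabla w\rp=2\nabla^2f(\nabla f,\nabla f)$, so Bochner's formula reads
\begin{equation}\label{ident}
\tfrac12\Delta_fw=|\nabla^2f|^2+\phi'(f)w+\Ric_f(\nabla f,\nabla f).
\end{equation}
By $|\nabla^2f|^2\ge\frac1n(\Delta f)^2$ and \eqref{H},
\begin{equation}\label{boch}
\tfrac12\Delta_fw\ge\tfrac1n\bigl(w+\phi(f)\bigr)^2+\phi'(f)w\ge\tfrac1nw^2 .
\end{equation}
Near $q$ we have $w=v^{-2}$, so $\frac12\Delta_fw=w^2\bigl(3|\nabla v|^2-v\Delta_fv\bigr)$. With \eqref{atq} this gives
\begin{equation}\label{final}
\tfrac1n\le3(\eps\ell)^2+\eps\ell+n\eps v(q).
\end{equation}
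By \eqref{small}, the right side tends to $0$ as $\eps\to0$. This is a contradiction.
\end{proof}

\section{Consequences and extensions}

\subsection*{Quasi-Einstein metrics}
We first recover the application in \cite[Theorem 1.1]{Case}.

\begin{cor}
Let $(M,g)$ be complete and $0<m\le\infty$. Suppose that $\Ric_f^m=0$ and $\Delta_ff+\mu e^{2f/m}=0$ for a constant $\mu$. Then $\mu\ge0$. Equality holds if and only if $f$ is constant, and then $g$ is Ricci flat. Conversely, if $m<\infty$ and $g$ is Ricci flat, then $\mu=0$.
\end{cor}

\begin{proof}
If $\mu\le0$, then $f$ is constant by Theorem~\ref{main} with $c_1=-\mu$ and $c_2=2/m$. If $f$ is constant, the two equations give $\Ric=0$ and $\mu=0$. Finally, if $m<\infty$ and $\Ric=0$, then $\nabla^2e^{-f/m}=0$. Thus $e^{-f/m}$ is positive and affine along every complete geodesic, so it is constant.
\end{proof}

The last assertion needs $m<\infty$, a restriction omitted in \cite[Theorem 1.1]{Case}. Flat $\mathbb R^n$ with $f=x_1$ has $\Ric_f=0$ and $\mu=1$.

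\subsection*{A gradient estimate independent of $m$}

\begin{thm}\label{local}
Let $(M^n,g)$, not necessarily complete, satisfy \eqref{H} for some $\phi\in C^1(\mathbb R)$. If the ball $B(p,R)$ has compact closure, then
\[
|\nabla f|(p)\le 5n/R .
\]
\end{thm}

\begin{proof}
We may assume $\nabla f(p)\ne0$. Take $\eps=2v(p)/R^2$. Outside $B(p,R)$, the function $v+\frac\eps2d(p,\cdot)^2$ exceeds its value at $p$. It therefore attains its minimum over $M$ at some $q\in B(p,R)$. Since the ball has compact closure, a shortest geodesic joins $p$ to $q$. So Steps 1--3 apply, with $\ell<R$.

Put $\sigma=v(p)/R$. Then $\eps\ell\le2\sigma$ and $\eps v(q)\le2\sigma^2$, and \eqref{final} gives
\[
\tfrac1n\le12\sigma^2+2\sigma+2n\sigma^2 .
\]
If $\sigma\le\frac1{5n}$, the right side is at most $\frac{12+10+2}{25n}<\frac1n$. Hence $\sigma>\frac1{5n}$, which proves the claim.
\end{proof}

For small $m$ the constant in \eqref{caseest} is numerically better. The point of Theorem~\ref{local} is that the dependence on $m$, on which route (a) turns, can be removed altogether.

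\subsection*{Negative $m$}
For $m<0$ the condition $\Ric_f^m\ge0$ is weaker than $\Ric_f\ge0$.

\begin{thm}\label{negative}
Let $n\ge2$. The statement of Theorem~\ref{main} is true for $m<1-n$ and false for $1-n\le m<0$.
\end{thm}

\begin{proof}
Let $m<1-n$ and $\kappa=-1/m$. Then $0<\kappa<\frac1{n-1}$ and $\Ric_f\ge-\kappa\,df\otimes df$. Suppose that $\nabla f(p)\ne0$, and carry out Step 1. Put
\[
\delta=\eps\ell,\qquad A=\ell/v(q),\qquad k=\lfloor A\rfloor+1 .
\]
By \eqref{small} we may take $\eps$ so small that $\delta\le1$.

In Step 2 use $V=t^kE$. As before, $\nabla v(q)=-\eps\gamma'(1)$. Now $|h'|\le A$ and $-\Ric(\gamma',\gamma')\le h''+\kappa A^2$, so the same computation gives
\[
-\Delta_fv(q)\le\eps\Bigl(\frac{nk^2}{2k-1}-\int_0^12kt^{2k-1}h'\,dt+\frac{\kappa A^2}{2k+1}\Bigr)
\le\eps\bigl(n(A+1)+A+A\bigr).
\]
Hence, at $q$, we have $|\nabla v|=\delta$ and $-v\Delta_fv\le n\eps v(p)+(n+2)\delta$.

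Let $\nu=\nabla f/|\nabla f|$. At $q$,
\[
\nabla^2f(\nu,\nu)=\lp\nu,\nabla|\nabla f|\rp=-w\lp\nu,\nabla v\rp\le\delta w .
\]
Since $\Delta f\ge w$, the trace of $\nabla^2f$ on $\nu^\perp$ is at least $(1-\delta)w$. Therefore $|\nabla^2f|^2\ge(1-\delta)^2w^2/(n-1)$ at $q$. Insert this into \eqref{ident}, use $\phi'\ge0$, and divide by $w^2$:
\[
\frac{(1-\delta)^2}{n-1}-\kappa\le3|\nabla v|^2-v\Delta_fv\le3\delta^2+(n+2)\delta+n\eps v(p).
\]
Letting $\eps\to0$ gives $\kappa\ge\frac1{n-1}$, a contradiction.

For the remaining range, take hyperbolic space $g=dt^2+e^{2t}g_{\mathbb R^{n-1}}$ with $f=(n-1)t$. Here $\Ric=-(n-1)g$ and $\nabla^2t=g-dt^2$. So $\Delta_ff=0$ and $\Ric_f=-\frac1{n-1}df\otimes df$. Thus $\Ric_f^m\ge0$ whenever $1-n\le m<0$, although $f$ is not constant.
\end{proof}

\medskip
\noindent Theorem numbers in citations refer to the arXiv versions.

\end{document}
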